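\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemme}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}

\def\P{\mathbb P}
\def\E{\mathbb E}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Y{\mathcal Y}
\def\G{\mathcal G}
\def\En{\mathcal E}
\def\Re{\mathrm{Re}\,}
\def\Cp{\mathrm{Cap}}
\def\fin{\hfill$\square$\medskip}
\newcommand{\pf}[1]{\noindent\textit{Proof of the #1:}\par\noindent}

\title{\textsc{Random walk in a stratified medium of arbitrary codimension}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Markov chains on $\Z^d\times\Z^k$ whose transition laws are invariant under $\Z^d$. The motion across the strata is an arbitrary random walk in a stationary, uniformly elliptic environment, possibly non-reversible and strongly disordered. We prove transience whenever $d+k\geq3$, assuming for $d=1$ that the lines carry conditionally independent, non-degenerate drifts. In dimension two this fails, even for lines oriented by fair coins. When the motion across the strata is reversible, on any graph, we give a necessary and sufficient condition for recurrence, in terms of the capacities, fluxes and flux variances of finite sets.
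\end{abstract}

{\let\thefootnote\relax\footnotetext{\textit{AMS subject classifications:} 60J10, 60K37. \textit{Key words and phrases:} random environment, recurrence, oriented lattice, mass transport, Littlewood--Offord inequality, capacity.}}

\section{Introduction}

This article deals with the recurrence of a Markov chain $(S_n)_{n\geq0}$ on $\Z^d\times\Y$, where $d\geq1$ and $\Y$ is countable. The transition laws depend only on the second coordinate, called vertical. The medium is thus made of horizontal strata $\Z^d\times\{y\}$. When $\Y=\Z^k$, these have codimension $k$.

Such media were introduced by Matheron and de Marsily \cite{mm} and, on the lattice, by Campanino and Petritis \cite{cp}. They are a natural test for the conjecture, usually traced to Kalikow \cite{ka}, that every uniformly elliptic random walk in an i.i.d.\ environment is transient in dimension at least three.

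\medskip
The model is the following. Fix an irreducible Markov kernel $P$ on $\Y$ and an origin $0\in\Y$. To each $y\in\Y$ attach a number $r_y$ and a probability measure $\mu_y$ on $\Z^d$. Throughout, there is $\delta>0$ such that for every $y$:

\smallskip
1) $\delta\leq r_y\leq1-\delta$,

2) $\sum_x\|x\|^3\mu_y(x)\leq1/\delta$,

3) $\sum_x(\xi\cdot x)^2\mu_y(x)\geq\delta\|\xi\|^2$ for all $\xi\in\R^d$.

\smallskip\noindent
From $(x,y)$ the chain makes a vertical jump to $(x,z)$ with probability $(1-r_y)P(y,z)$, or a horizontal jump to $(x+x',y)$ with probability $r_y\mu_y(x')$. Each fibre $\{x\}\times\Y$ communicates, so by translation invariance all states have the same type. Observed at its vertical jumps, the second coordinate is a Markov chain $(Y_i)_{i\geq0}$ with kernel $P$, the \emph{vertical walk}.

\medskip
Earlier work mostly concerns $\Y=\Z$ with nearest-neighbour $P$. If $Y$ is simple random walk and the lines are oriented by fair coins, the chain is transient \cite{cp}; see \cite{gln,pe,dp} for extensions. Kochler \cite{ko} obtained the same conclusion when $Y$ is Sinai's walk. Br\'emont \cite{b1} found a recurrence criterion for every nearest-neighbour $P$ on $\Z$. He deduced in \cite{b2} that an i.i.d.\ vertical environment gives transience if $d\geq2$, or if $d=1$ and the drifts are independent and non-degenerate. In another direction, Bou-Rabee and Peres \cite{bp} proved transience when both families of lines of $\Z^2$ are randomly oriented, a model whose invariant measure is uniform.

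The method of \cite{b1} rests on the branching structure of one-dimensional excursions and on continued fractions. Its closing section asks for a characterization when $\Y=\Z^2$, where this structure is absent. In a random medium there is a second obstacle. The vertical walk is then a general multidimensional random walk in random environment, whose type, scale and invariant measure are not known.

\medskip
We prove transience in total dimension at least three without this information. Two arguments are combined. A mass transport on the level sets of the invariant measure shows that many strata are visited about as often as the initial one, or more often. A Littlewood--Offord inequality, using local times of all intermediate sizes, turns this into a summable bound on return probabilities. We also answer the question of \cite{b1} for every reversible vertical walk, on any graph. With this criterion we show that the transience theorem is false in the plane.

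\section{Statement of the results}
\subsection{Notations and results}

\begin{defi}
The drift of the stratum $y$ is $\beta_y=\frac{r_y}{1-r_y}\sum_xx\mu_y(x)\in\R^d$. A random kernel $P$ on $\Z^k$ is \emph{stationary elliptic} if its law is translation invariant and $P(y,z)\geq\delta$ whenever $y$ and $z$ are nearest neighbours.
\end{defi}

The other jumps of such a kernel are unrestricted. No reversibility, mixing, symmetry or smallness is required.

\begin{thm}\label{trans}
Let $P$ be stationary elliptic on $\Z^k$, with $k\geq1$ and $d+k\geq3$. The chain is almost surely transient in each of the following cases.

\smallskip
i) $d\geq2$, the $(r_y,\mu_y)$ being arbitrary.

ii) $d=1$, the $(r_y,\mu_y)$ are i.i.d.\ and independent of $P$, and $\beta_0$ is not constant.

iii) $d=1$, the triples $(P(y,y+\cdot),r_y,\mu_y)$ are i.i.d., and $\beta_0$ is not almost surely equal to a function of $P(0,\cdot)$.
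\end{thm}

We turn to a deterministic medium over any $\Y$, with $P$ reversible. Thus $P(y,z)=\gamma_{yz}/\pi_y$, where $\gamma_{yz}=\gamma_{zy}\geq0$ and $\pi_y=\sum_z\gamma_{yz}<\infty$. The chain $(S_n)$ itself is in general not reversible.

\begin{defi}\label{sets}
Let $A\subset\Y$ be finite, with $0\in A$.
\begin{itemize}
\item $h_A(y)$ is the probability that $Y$, started at $y$, reaches $0$ without visiting $A^c$. In particular $h_A(0)=1$.
\item $\pi_zg_A(y,z)$ is the expected number of visits to $z$, starting from $y$, before entering $A^c\cup\{0\}$. The kernel $g_A$ is symmetric.
\item With $j_A(y)=\pi_yh_A(y)\beta_y$, the capacity, the flux and the flux variance of $A$ are
$$\Cp_A=\sum_y\gamma_{0y}(1-h_A(y)),\qquad M_A=\sum_yh_A(y)j_A(y),$$
$$V_A(\xi)=\|\xi\|^2\sum_y\pi_yh_A(y)^2+\sum_{y,z}g_A(y,z)\,(\xi\cdot j_A(y))\,(\xi\cdot j_A(z)).$$
\item Taking infima over all such sets, let
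$$\Phi_+(\xi)=\inf_A\{\Cp_A+V_A(\xi)\},\qquad\Phi(\xi)=\inf_A\{\Cp_A+V_A(\xi)+|\xi\cdot M_A|\}.$$
\end{itemize}
\end{defi}

\begin{thm}\label{crit}
If $P$ is reversible, the chain is recurrent if and only if
$$\int_{\|\xi\|<1}\frac{\Phi_+(\xi)}{\Phi(\xi)^2}\,d\xi=+\infty.$$
\end{thm}

The last theorem shows that, in the plane, random orientations do not always force transience.

\begin{thm}\label{plane}
There is an ergodic, stationary elliptic, nearest-neighbour kernel $P$ on $\Z$ with the following property. Let $d=1$, $r_y=1/2$ and $\mu_y=\delta_{\epsilon_y}$, where the $\epsilon_y$ are independent fair signs, independent of $P$. Then the chain is almost surely recurrent.
\end{thm}

\subsection{Electrical interpretation; corollaries}

By Thomson's principle, the double sum in $V_A(\xi)$ is the least energy of a flow with divergence $\xi\cdot j_A$ on $A\setminus\{0\}$. It measures the cost of carrying the horizontal flux to the origin or out of $A$. Take for instance $\Y=\Z$ with nearest-neighbour jumps and $A=[-m,n]$. The positive half-line contributes
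$$\min_{a\in\R}\ \sum_{l=0}^n\frac{1}{\gamma_{l,l+1}}\Big(a-\sum_{1\leq y\leq l}\xi\cdot j_A(y)\Big)^2,$$
which is a variance of partial fluxes, weighted by resistances. This is the kind of quantity discovered in \cite{b1}. On a general graph, intervals are replaced by finite sets and the best set is selected at each frequency.

For nearest-neighbour environments, Theorem \ref{trans} has the following consequence, at any strength of disorder.

\begin{cor}\label{col}
Consider a uniformly elliptic nearest-neighbour environment $\omega$ on $\Z^{1+k}$, $k\geq2$, which is constant along the lines parallel to $e_1$ and i.i.d.\ from line to line. The walk is almost surely transient under either of these conditions:

-- the law of $\omega_0$ has a density on the simplex;

-- this law is invariant under the exchange of $e_1$ and $-e_1$, and $\omega_0(e_1)\neq\omega_0(-e_1)$ with positive probability.
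\end{cor}

For $d=1$ and stationary $P$, some hypothesis on the drifts is needed in every dimension.

\begin{prop}\label{zero}
For each $k\geq1$ there is a stationary elliptic kernel on $\Z^k$ for which the chain with $d=1$ and $\beta\equiv0$ is almost surely recurrent.
\end{prop}

\section{Preliminaries}

We write $\P,\E$ for the walk in a fixed medium, and $\mathbf P,\mathbf E$ for the randomness of the medium. The positive constants $c,C$ may change from line to line.

\subsection{Displacement during one visit}

The horizontal displacement made in the stratum $y$ before the next vertical jump has characteristic function
$$\varphi_y(\xi)=\frac1{1+\psi_y(\xi)},\qquad\psi_y(\xi)=\frac{r_y}{1-r_y}\sum_x(1-e^{i\xi\cdot x})\mu_y(x).$$

\begin{lemme}\label{taylor}
The $\beta_y$ are uniformly bounded. There are $\eta,c,C>0$, depending only on $\delta$ and $d$, such that for $\|\xi\|\leq\eta$:
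$$\Re\psi_y\geq c\|\xi\|^2,\quad|\psi_y+i\xi\cdot\beta_y|\leq C\|\xi\|^2,\quad|\varphi_y|\leq e^{-c\|\xi\|^2},\quad|\varphi_y-e^{i\xi\cdot\beta_y}|\leq C\|\xi\|^2.$$
\end{lemme}

\pf{lemma}
Boundedness follows from 1) and 2). The first two estimates follow from 1)--3), the inequality $1-\cos t\geq t^2/2-|t|^3/6$ and Taylor's formula. Next, $|\varphi_y|\leq(1+\Re\psi_y)^{-1}$. Finally, $\varphi_y$ and $e^{i\xi\cdot\beta_y}$ both equal $1+i\xi\cdot\beta_y+O(\|\xi\|^2)$.\fin

\subsection{Local times of the vertical walk}

If $P$ is transient, so is $(S_n)$. In the reversible case we then have $\inf_A\Cp_A>0$, so the integrand in Theorem \ref{crit} is bounded. We may therefore assume from now on that $P$ is recurrent.

Let $\pi$ be its invariant measure, unique up to a factor. Start $Y$ at $0$, let $\tau_n$ be its $n$-th return time to $0$, and set
$$\ell_n(y)=\#\{0\leq i<\tau_n:Y_i=y\}.$$
Thus $\ell_n(0)=n$ and $\sum_y\ell_n(y)=\tau_n$. For $y\neq z$, let $\alpha(y,z)$ be the probability that an excursion from $y$ visits $z$.

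\begin{lemme}\label{loc}
Let $y\neq0$ and let $y_0=0,y_1,\dots,y_m=y$ be distinct points. Then
$$\frac1{\alpha(0,y)}\leq\sum_{i<m}\frac{\pi_0}{\pi_{y_i}P(y_i,y_{i+1})},\qquad\P\Big(\ell_n(y)\leq\frac{n\pi_y}{2\pi_0}\Big)\leq e^{-n\alpha(0,y)/16}.$$
\end{lemme}

\pf{lemma}
Observe $Y$ only on $F=\{y_0,\dots,y_m\}$. The induced chain has invariant measure $\pi|_F$ and the same function $\alpha$. Its mean commute time between $z$ and $z'$ is $\pi(F)/(\pi_z\alpha(z,z'))$; this identity does not require reversibility \cite[Corollary 2.8]{af}. Commute times satisfy the triangle inequality, and $\alpha(z,z')\geq P(z,z')$. This proves the first bound.

Put $\alpha=\alpha(0,y)$ and $a=\E\ell_1(y)=\pi_y/\pi_0$. Given that it is positive, $\ell_1(y)$ is geometric with mean $a/\alpha$. Hence $\E\ell_1(y)^2\leq2a^2/\alpha$, and $\E e^{-\lambda\ell_1(y)}\leq\exp(-\lambda a+\lambda^2a^2/\alpha)$ for $\lambda>0$. The excursions are independent. Markov's inequality with $\lambda=\alpha/(4a)$ gives the second bound.\fin

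\begin{lemme}\label{reg}
Let $\Y=\Z^k$, with $P(y,z)\geq\delta$ for neighbours, and put $\kappa=2/\delta$. Call $\ell_n$ \emph{regular} if $\ell_n(z)\geq\ell_n(y)/\kappa$ for all neighbours $y,z$ such that $\ell_n(y)\geq n^{1/4}$. Then
$$\P(\tau_n\leq n^4\text{ and }\ell_n\text{ is not regular})\leq Cn^{-2}.$$
\end{lemme}

\pf{lemma}
Say that $y$ is bad if, for some neighbour $z$ and some $m\geq n^{1/4}$, fewer than $\delta m/2$ of the first $m$ departures from $y$ lead to $z$. By Chernoff's bound, this has probability at most $2k\sum_{m\geq n^{1/4}}e^{-\delta m/8}$. This event is independent of the path up to the first visit to $y$. At most $n^4$ sites are visited before time $n^4$, so the expected number of bad sites among them is $O(n^{-2})$. Since $Y_0=Y_{\tau_n}$, the number of jumps from $y$ to $z$ up to time $\tau_n$ is at most $\ell_n(z)$. The lemma follows.\fin

\section{Reduction to the stratum of the origin}

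As in \cite{cp,b1}, we observe the chain on $\Z^d\times\{0\}$. Start from $(0,0)$. Let $T_n$ be the horizontal position just after the $\tau_n$-th vertical jump. Let $T'_n$ be the horizontal position at the $n$-th positive time spent in this stratum.

The chain is recurrent if and only if $(T'_n)$ is. If it is recurrent, it also follows a fixed vertical loop from $(0,0)$ infinitely often, so $T_n=0$ infinitely often. Consequently
\begin{equation}\label{suff}
\sum_n\P(T_n=0)<\infty\quad\text{implies transience.}
\end{equation}
Given $Y$, the displacements made during the successive visits are independent. Hence
\begin{equation}\label{prod}
\E(e^{i\xi\cdot T_n}\mid Y)=\prod_y\varphi_y(\xi)^{\ell_n(y)}.
\end{equation}
We shall use this with Esseen's inequality \cite{es}: every random vector $X$ in $\Z^d$ satisfies
\begin{equation}\label{ess}
\P(X=0)\leq C(d,\eta)\int_{\|\xi\|\leq\eta}|\E e^{i\xi\cdot X}|\,d\xi.
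\end{equation}
To obtain it, integrate the characteristic function against a non-negative function that is supported in the ball and has a non-negative Fourier transform.

The walk $(T'_n)$ has i.i.d.\ steps, whose support generates a subgroup of rank $d$ by 3). Spitzer's criterion \cite[Section 8]{sp} says that such a walk, with step characteristic function $\chi$, is recurrent if and only if $\Re(1/(1-\chi))$ is not integrable near $0$. Let $H=\min\{i\geq0:Y_i=0\}$ and
$$u(y)=\E_y\prod_{i<H}\varphi_{Y_i}(\xi),\qquad\Psi(\xi)=\pi_0\psi_0(\xi)+\pi_0\sum_yP(0,y)(1-u(y)).$$
Conditioning on the first step gives $1-\chi=(1-r_0)\Psi/\pi_0$. In particular $\Re\Psi\geq0$, and
\begin{equation}\label{spitz}
(S_n)\text{ is recurrent}\iff\Re(1/\Psi)\text{ is not integrable near }0.
\end{equation}

\section{Analysis of the local time profile}
\subsection{Level sets of the invariant measure}

Let $P$ be stationary elliptic on $\Z^k$ and almost surely recurrent. Let $\G\subset\Z^k$ be a random set, with $(P,\G)$ jointly stationary. Put $U_y=\log\pi_y$. Only differences of $U$ will matter, and these are translation-covariant functions of $P$. For neighbours we have $\pi_z\geq\delta\pi_y$, so
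\begin{equation}\label{lip}
|U_y-U_z|\leq\log(1/\delta).
\end{equation}

\begin{defi}
Let $K_t(x)$ be the nearest-neighbour component of $x$ in $\{y:U_y\geq U_x-t\}$. For $t\geq1$, let $\Lambda_t(x)$ be the set of points joined to $x$ inside $K_t(x)$ by a path of at most $2\lceil t^4\rceil$ steps. Set
$$Q_t(x)=\pi(\Lambda_t(x))/\pi_x,\qquad R_t(x)=\#\{y\in\Lambda_t(x)\cap\G:U_y\geq U_x\}.$$
\end{defi}

Both quantities are non-decreasing in $t$, and $R_t(x)\geq1$ when $x\in\G$.

\begin{prop}\label{mtp}
We have $\mathbf E\int_1^\infty Q_t(0)^{-1}dt<\infty$. If $k\geq2$, then also
$$\mathbf E\Big[\int_1^\infty R_t(0)^{-1/2}\,dt\,;\ 0\in\G\Big]<\infty.$$
\end{prop}

\pf{proposition}
We use the mass transport principle \cite{lp}: $\mathbf E\sum_zF(0,z)=\mathbf E\sum_xF(x,0)$ for every non-negative, translation-covariant $F$.

\smallskip\noindent
\emph{Finite components.} For a finite set $K$, let $\partial K$ consist of the points of $K$ with a neighbour outside $K$. For $x\in K$, consider either of the weights
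$$\theta(x,K)=\frac{\pi_x}{\pi(K)},\qquad\theta(x,K)=1_{x\in\G}\ \#\{y\in K\cap\G:U_y\geq U_x\}^{-1/2},$$
the second one only when $k\geq2$. In both cases
\begin{equation}\label{iso}
\sum_{x\in K}\theta(x,K)\leq2|\partial K|.
\end{equation}
This is clear for the first weight. For the second, order $K\cap\G$ by non-increasing $U$. The sum is at most $\sum_{i\leq|K|}i^{-1/2}\leq2|K|^{1/2}$. A point $x\in K$ is determined by the last points of $K$ on the lines $x+\Z e_1$ and $x+\Z e_2$. These lie in $\partial K$, so $|K|\leq|\partial K|^2$.

Let $K(x,\lambda)$ be the component of $x$ in $\{U\geq\lambda\}$, and define
$$F(x,z)=\int_{-\infty}^{U_x}\theta(x,K(x,\lambda))\,\frac{1_{z\in\partial K(x,\lambda)}}{|\partial K(x,\lambda)|}\,d\lambda,$$
where the integrand is zero if the component is infinite. Adding a constant to $U$ does not change $F$. By \eqref{lip}, the origin can lie on the boundary of a component only if $U_0-\log(1/\delta)<\lambda\leq U_0$. By \eqref{iso}, it therefore receives mass at most $2\log(1/\delta)$. Thus
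\begin{equation}\label{small}
\mathbf E\int_0^\infty\theta(0,K_t(0))\,1_{|K_t(0)|<\infty}\,dt\leq2\log(1/\delta).
\end{equation}

\noindent
\emph{Large components.} Fix $t\geq1$ and let $s=\lceil t^4\rceil$. Call $x\in\G$ a sender if $|K_t(x)|\geq s$ and $R_t(x)\leq s$. A sender gives mass $R_t(x)^{-1/2}$ to each point within $s$ steps of it inside $K_t(x)$. There are at least $s$ such points.

List the senders that give mass to the origin as $x_1,x_2,\dots$, by non-increasing $U$. If $l\leq i$, the paths from $x_i$ and from $x_l$ to the origin both lie in $\{U\geq U_{x_i}-t\}$. Hence $x_l\in\Lambda_t(x_i)$, and $i\leq R_t(x_i)\leq s$. The origin thus receives at most $\sum_{i\leq s}i^{-1/2}\leq2\sqrt s$. Including the event $R_t(0)>s$, we obtain
\begin{equation}\label{large}
\mathbf E\big[R_t(0)^{-1/2}\,;\ 0\in\G,\ |K_t(0)|\geq s\big]\leq3/\sqrt s\leq3/t^2.
\end{equation}
This holds for every $k\geq1$.

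\smallskip
If $|K_t(0)|<s$, then $\Lambda_t(0)=K_t(0)$. The two weights at the origin are then $1/Q_t(0)$ and $1_{0\in\G}R_t(0)^{-1/2}$. The second assertion follows from \eqref{small} and \eqref{large}. For the first, use \eqref{large} with $\G=\Z^k$, in which case $Q_t\geq R_t\geq1$.\fin

\subsection{A Littlewood--Offord inequality with many scales}

Here $d=1$. For a random variable $\beta$ with independent copy $\beta'$, put
$$q(t)=1-|\mathbf Ee^{it\beta}|^2=\mathbf E\big(1-\cos t(\beta-\beta')\big).$$

\begin{lemme}\label{aver}
Let $(r,\mu)$ be random and satisfy 1)--3), with associated $\varphi$, $\beta$ and $q$. For all integers $\ell\geq0$ and all $|\xi|\leq\eta$:
$$|\mathbf E\varphi(\xi)^\ell|\leq\exp\big(-c\ell\xi^2-c\,q(\ell\xi)\big).$$
\end{lemme}

\pf{lemma}
By Lemma \ref{taylor}, the left side is at most $e^{-c\ell\xi^2}$. It is also at most
$$|\mathbf Ee^{i\ell\xi\beta}|+C\ell\xi^2\leq\exp\big(-q(\ell\xi)/2+C\ell\xi^2\big).$$
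Take the geometric mean of the two bounds, with weight $c/(2c+2C)$ on the second.\fin

Suppose that a sum $\sum_y\ell_y\beta_y$ of independent terms has $m_0$ coefficients of size at least $L$. The classical Littlewood--Offord bound is $m_0^{-1/2}$. We need a further factor $1/L$. It is supplied by the smaller coefficients, provided that enough of them lie at each scale. Local times of intermediate size also play a role in \cite{cgps}, and sites with geometrically spaced weights are used in \cite{b2}. The point here is that the losses over all scales have a bounded product.

\begin{prop}\label{lo}
Fix $B,\varepsilon,c_0>0$ and $b\geq2$. Consider finitely many numbers $\ell_y>0$ and random variables $\beta_y$, with $|\beta_y|\leq B$ and $\mathrm{Var}(\beta_y)\geq\varepsilon$. Let $q_y$ be the associated functions. For $L>0$, set $s_j=b^{j-1}/(BL)$ and
$$m_0=\#\{y:\ell_y\geq L\},\qquad m_j=\#\{y:Lb^{-j}\leq\ell_y<Lb^{1-j}\}\quad(j\geq1).$$
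If $m_0\geq1$, then for every $J\geq0$:
$$\int_{-s_J}^{s_J}\exp\Big(-c_0\sum_yq_y(\ell_y\xi)\Big)d\xi\leq\frac{C}{L\sqrt{m_0}}\prod_{j=1}^J\big(1+Ce^{-cm_j}\big).$$
The constants depend only on $B,\varepsilon,c_0,b$.
\end{prop}

\pf{proposition}
Let $F_j$ be the integrand with the sum restricted to $\ell_y\geq Lb^{-j}$, and let $I_j=\int_{-s_j}^{s_j}F_j$. It suffices to bound $I_J$.

For $I_0$ we follow Esseen \cite{es}. Since $\mathbf E(\beta_y-\beta_y')^2\geq2\varepsilon$, the event $|\beta_y-\beta'_y|\geq\sqrt\varepsilon$ has probability at least $p=\varepsilon/(4B^2)$. Apply H\"older's inequality to the $m_0$ factors of $F_0$, then Jensen's inequality conditionally on this event. This gives
$$I_0\leq\sup_{|a|\geq L\sqrt\varepsilon}\int_{-s_0}^{s_0}e^{-c_0pm_0(1-\cos a\xi)}d\xi\leq\frac{C}{\sqrt{m_0}}\Big(s_0+\frac1{L\sqrt\varepsilon}\Big)\leq\frac C{L\sqrt{m_0}}.$$

Each $F_j$ is positive and is the characteristic function of a compound Poisson law. The triangle function $w(\xi)=(1-|\xi|/s)^+$ has a non-negative Fourier transform. Therefore $\int F_j(\xi)w(\xi-a)d\xi\leq\int F_jw$ for every $a$. The integral of $F_j$ over any interval of length $s$ is thus at most $2\int_{-s}^sF_j$. In particular,
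$$\int_{-s_j}^{s_j}F_{j-1}\leq2\lceil2b\rceil I_{j-1}.$$

For $|t|\leq1/B$ we have $q_y(t)\geq2\varepsilon t^2/3$, because $1-\cos x\geq x^2/3$ on $[-2,2]$. If $s_{j-1}<|\xi|\leq s_j$, each $y$ counted by $m_j$ satisfies $1/(Bb^2)\leq\ell_y|\xi|\leq1/B$. Hence $F_j\leq e^{-cm_j}F_{j-1}$ on this range. Elsewhere $F_j\leq F_{j-1}$. We conclude that $I_j\leq(1+Ce^{-cm_j})I_{j-1}$.\fin

The sites at each scale will be found along a contour around the origin. Let $\Pi=\Z e_1+\Z e_2\subset\Z^k$, $k\geq2$. A subset of $\Pi$ is $*$-connected if it is connected when diagonal steps are allowed. The external boundary of a finite set $W\subset\Pi$ consists of the points of $\Pi\setminus W$ that are adjacent to $W$ and joined to infinity in $\Pi\setminus W$. If $W$ is connected, its external boundary is $*$-connected \cite{ti}.

\begin{lemme}\label{peierls}
Let $\G$ be a Bernoulli site percolation of parameter $p\in(0,1]$. There are an integer $D$ and an almost surely finite $j_0$ with the following property. Let $r\geq j_0$ and let $\Gamma\subset\Pi$ be a $*$-connected set containing $re_1$ and a point of the negative $e_1$-axis. Then at least $r/(2D)$ points of $\G$ lie within graph distance $2D$ of $\Gamma$.
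\end{lemme}

\pf{lemma}
Tile $\Pi$ by the translates of $[0,D)^2$. The squares meeting $\Gamma$ contain a self-avoiding $*$-path of $m=\lfloor r/D\rfloor+1$ squares, starting from the square of $re_1$. There are at most $8^m$ such paths. For a given path, the probability that at least half of its squares miss $\G$ is at most $2^m(1-p)^{D^2m/2}$. Choose $D$ with $16(1-p)^{D^2/2}\leq1/2$ and apply the Borel--Cantelli lemma.\fin

\section{Proof of the theorems}
\subsection{Transience}

We prove Theorem \ref{trans}. Recurrence of $P$ is a translation-invariant event, so Proposition \ref{mtp} applies conditionally on it. Fix a typical recurrent $P$.

Put $t_n=\frac14\log n$. For large $n$ and $y\in\Lambda_{t_n}(0)\setminus\{0\}$, Lemma \ref{loc} gives
$$1/\alpha(0,y)\leq2\lceil t_n^4\rceil e^{t_n}/\delta\leq\sqrt n.$$
Moreover $|\Lambda_{t_n}(0)|\leq C(\log n)^{4k}$. By the same lemma, the event
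$$\Omega_n=\big\{\ell_n(y)\geq n\pi_y/(2\pi_0)\text{ for all }y\in\Lambda_{t_n}(0)\big\}$$
has probability $1-O(n^{-2})$. Note that $\sum_nf(t_n)/n$ converges whenever $f\geq0$ is non-increasing and integrable at infinity.

\medskip\noindent
-- \textit{Case i).} By \eqref{prod}, \eqref{ess} and Lemma \ref{taylor}, $\P(T_n=0\mid Y)\leq C\tau_n^{-d/2}\leq C/\tau_n$. On $\Omega_n$ we have $\tau_n\geq nQ_{t_n}(0)/2$. Hence
$$\P(T_n=0)\leq\frac C{nQ_{t_n}(0)}+\frac C{n^2}.$$
This is summable by Proposition \ref{mtp}, and \eqref{suff} applies.

\medskip\noindent
-- \textit{Cases ii) and iii).} Now $k\geq2$. Conditionally on $P$, the pairs $(r_y,\mu_y)$ are independent of each other and of $Y$. For small $\varepsilon>0$, the set
$$\G=\{y:\mathrm{Var}(\beta_y\mid P)\geq\varepsilon\}$$
is a Bernoulli percolation with positive parameter. Indeed it equals $\Z^k$ in case ii), and in case iii) the conditional variance depends only on $P(y,y+\cdot)$. Take $D$ and $j_0$ from Lemma \ref{peierls}, and suppose first that $0\in\G$.

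Let $\overline\P$ be the law of the chain given $P$, averaged over the $(r_y,\mu_y)$. Let $q_y$ correspond to the conditional law of $\beta_y$. By \eqref{prod}, \eqref{ess} and Lemma \ref{aver},
\begin{equation}\label{four}
\overline\P(T_n=0\mid Y)\leq C\int_{-\eta}^\eta\exp\Big(-c\tau_n\xi^2-c\sum_{y\in\G}q_y(\ell_n(y)\xi)\Big)d\xi.
\end{equation}
If $\tau_n>n^4$, this is $O(n^{-2})$. By Lemma \ref{reg}, up to an error $O(n^{-2})$ we may therefore assume that $\ell_n$ is regular and that $\Omega_n$ holds.

Apply Proposition \ref{lo} to the visited sites of $\G$, with $L=n/2$ and $b=\kappa^{4D+2}$. Let $J$ be the largest integer with $Lb^{-J}\geq n^{1/4}$. Then $s_J\geq cn^{-1/4}$. As $\tau_n\geq n$, the range $|\xi|>s_J$ contributes at most $Ce^{-c\sqrt n}$ to \eqref{four}. On $\Omega_n$ we have $m_0\geq R_{t_n}(0)$. We claim that
\begin{equation}\label{mj}
m_j\geq j/(2D)\qquad\text{for }\max(1,j_0)\leq j\leq J.
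\end{equation}

Let $\lambda=Lb^{1/2-j}$ and let $W$ be the component of $0$ in $\{y\in\Pi:\ell_n(y)\geq\lambda\}$. This set is finite. Since $n\kappa^{-j}\geq\lambda\geq n^{1/4}$, regularity shows that $W$ contains $0,e_1,\dots,je_1$. Its external boundary $\Gamma$ therefore contains a point $re_1$ with $r>j$, and a point of the negative axis.

On $\Gamma$ we have $\lambda/\kappa\leq\ell_n<\lambda$. Along a path of at most $2D$ steps starting from $\Gamma$, regularity keeps $\ell_n$ at least equal to $\lambda\kappa^{-2D-1}=Lb^{-j}\geq n^{1/4}$. Regularity then applies in the reverse direction too, and keeps $\ell_n$ below $\lambda\kappa^{2D}<Lb^{1-j}$. Every point of $\G$ within distance $2D$ of $\Gamma$ is thus counted by $m_j$. Lemma \ref{peierls} gives \eqref{mj}.

By \eqref{mj}, the product in Proposition \ref{lo} is bounded independently of $n$ and $Y$. Hence, with a finite constant depending on $P$,
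$$\overline\P(T_n=0)\leq C(P)\Big(\frac1{n\sqrt{R_{t_n}(0)}}+\frac1{n^2}\Big).$$
This is summable by Proposition \ref{mtp}. By Fubini's theorem and \eqref{suff}, the chain is almost surely transient on $\{0\in\G\}$. By stationarity the same holds on $\{y\in\G\}$ for every $y$. Since $\G$ is almost surely non-empty, the theorem is proved.\fin

\subsection{Orders of the real part and of the modulus of $\Psi$}

Let $P$ be reversible and recurrent, and fix $\|\xi\|\leq\eta$. In this subsection the constants depend only on $\delta$ and $d$. Write
$$\Delta f(y)=\sum_z\gamma_{yz}(f(z)-f(y)),\qquad\En(f,g)=\sum_e\gamma_e\nabla_ef\,\nabla_eg,\qquad\En(f)=\En(f,\bar f).$$
Each edge $e=(y,z)$ is counted once, with $\nabla_ef=f(z)-f(y)$. For finitely supported functions, $\En(f,g)=-\sum g\Delta f$. By Dirichlet's principle, $\Cp_A=\En(h_A)$ is the least energy of a function equal to $1$ at $0$ and vanishing outside $A$.

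\begin{lemme}\label{upper}
For every finite $A\ni0$, we have $|\Psi(\xi)+i\xi\cdot M_A|\leq2\Cp_A+CV_A(\xi)$.
\end{lemme}

\pf{lemma}
Run $Y$ in continuous time, with exponential holding times of mean one, until its hitting time $\zeta$ of $0$. Put $Z=\int_0^\zeta\psi_{Y_s}ds$ and $Z'=\int_0^\zeta\xi\cdot\beta_{Y_s}ds$. As $\varphi_y=1/(1+\psi_y)$, we have $u(y)=\E_ye^{-Z}$. With the finite measure $\mathbf n=\sum_y\gamma_{0y}\P_y$, this gives
$$\Psi=\pi_0\psi_0+\mathbf n(1-e^{-Z}).$$
Let $\mathcal A$ be the event that the path stays in $A$. Then $\mathbf n(\mathcal A^c)=\Cp_A$. By the symmetry of $g_A$, we have $\sum_y\gamma_{0y}g_A(y,z)=h_A(z)$ for $z\neq0$. The Markov property then yields, for real $f$,
$$\mathbf n\Big(\int_0^\zeta f(Y_s)ds\,;\mathcal A\Big)=\sum_{z\neq0}\pi_zh_A(z)^2f(z),$$
$$\mathbf n\Big(\Big(\int_0^\zeta f(Y_s)ds\Big)^2;\mathcal A\Big)=2\sum_{y,z}g_A(y,z)\,(\pi h_Af)(y)\,(\pi h_Af)(z).$$
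On $\mathcal A^c$ use $|1-e^{-Z}|\leq2$. On $\mathcal A$, since $\Re Z\geq0$, use
$$|1-e^{-Z}+iZ'|\leq|Z+iZ'|+Z'^2/2\leq C\|\xi\|^2\zeta+Z'^2/2.$$
The term $\pi_0\psi_0$ is handled by Lemma \ref{taylor}.\fin

For the converse we select $A$ as a level set of the solution. For finite $B\ni0$, define $u_B$ and $\Psi_B$ like $u$ and $\Psi$, keeping only the paths that stay in $B$. Then $|u_B|\leq1$, $u_B(0)=1$, $u_B=0$ outside $B$, and $\Delta u_B=\pi\psi u_B$ on $B\setminus\{0\}$. Set $a_y=\pi_y\Re\psi_y$. Summation by parts gives
\begin{equation}\label{energy}
\Re\Psi_B=\En(u_B)+\sum_ya_y|u_B(y)|^2.
\end{equation}
As $B\uparrow\Y$, we have $u_B\to u$ pointwise and $\Psi_B\to\Psi$. By Fatou's lemma, $\En(u)\leq\Re\Psi$.

\begin{lemme}\label{lower}
The set $A=\{|u_B|>1/2\}$ satisfies $\Cp_A+V_A(\xi)\leq C\,\Re\Psi_B$.
\end{lemme}

\pf{lemma}
In this proof write $u=u_B$, $h=h_A$ and $E=\Re\Psi_B$. The test function $(2|u|-1)^+$ and \eqref{energy} give $\En(h)=\Cp_A\leq4E$. Also $\|\xi\|^2\pi(A)\leq C\sum_Aa_y\leq4CE$. It remains to bound the double sum in $V_A$.

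Let $f$ be real and supported in $A\setminus\{0\}$. We begin with a Caccioppoli-type estimate. On an edge $e=(y,z)$, expanding both sides shows that
$$|\nabla_e(fu)|^2-\Re\big(\nabla_eu\,\nabla_e(f^2\bar u)\big)=(\nabla_ef)^2\,\Re\big(u(y)\bar u(z)\big).$$
Moreover $\Re\En(u,f^2\bar u)=-\sum af^2|u|^2$. Summing over the edges, we get
\begin{equation}\label{cacc}
\En(fu)+\sum af^2|u|^2\leq\En(f).
\end{equation}
Let $f_e^*=\max(|f(y)|,|f(z)|)$. Since $f_e^*|\nabla_eu|\leq|\nabla_e(fu)|+|\nabla_ef|$, it follows that
\begin{equation}\label{hardy}
\sum_e\gamma_e(f_e^*)^2|\nabla_eu|^2\leq4\En(f).
\end{equation}

Set $v=\bar u/\max(|u|^2,1/4)$. Then $uv=1$ on $A$, $|v|\leq2$ and $|\nabla_ev|\leq4|\nabla_eu|$. Therefore
$$\sum\pi\psi hf=\sum vhf\Delta u=-\En(u,vhf),\qquad|\nabla_e(vhf)|\leq2|\nabla_ef|+f_e^*\big(2|\nabla_eh|+4|\nabla_eu|\big).$$
The Cauchy--Schwarz inequality and \eqref{hardy} give $|\sum\pi\psi hf|\leq18\sqrt{E\En(f)}$. By \eqref{energy} and \eqref{cacc},
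$$\sum ah|f|\leq4\sum a|u|^2|f|\leq4\sqrt{E\En(f)}.$$
Lemma \ref{taylor} gives $\pi_y|\psi_y+i\xi\cdot\beta_y|\leq Ca_y$. The last two bounds thus imply
$$\Big|\sum(\xi\cdot j_A)f\Big|\leq C\sqrt{E\En(f)}.$$
Choose $f(y)=\sum_zg_A(y,z)\,\xi\cdot j_A(z)$. Both $\sum(\xi\cdot j_A)f$ and $\En(f)$ then equal the double sum in $V_A$. This sum is therefore at most $C^2E$.\fin

\begin{prop}\label{order}
For $0<\|\xi\|\leq\eta$, the ratios $\Re\Psi/\Phi_+$ and $|\Psi|/\Phi$ lie in $[1/C,C]$.
\end{prop}

\pf{proposition}
Lemma \ref{upper} gives the upper bounds. For the set $A$ of Lemma \ref{lower}, it also gives $|\xi\cdot M_A|\leq|\Psi|+C\,\Re\Psi_B$. Letting $B\uparrow\Y$, we obtain $\Phi_+\leq C\,\Re\Psi$ and $\Phi\leq C|\Psi|$.\fin

\subsection{A recurrent planar medium with random orientations}

We prove Theorem \ref{plane}. The medium consists of equal basins separated by walls of slowly increasing height. The walk discovers the basins one at a time, so the accumulated flux has many occasions to be nearly zero.

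\medskip\noindent
-- \textit{Construction.} The edge $(y,y+1)$ will have conductance $2^{-v_y}$, where the $v_y\geq0$ are integers with $|v_{y+1}-v_y|\leq1$. Then $P$ is recurrent, $P(y,y\pm1)\geq1/3$ and $\pi_y\leq2$.

Let $\mathsf W_h$ be the word $1,2,\dots,h,\dots,2,1$, and let $\mathsf B_0$ consist of $16$ zeros. Write $L_j$ for the length of $\mathsf B_j$, and define
$$N_j=4\Big\lfloor\frac{L_{j-1}}{4j^2}\Big\rfloor,\qquad\mathsf B_j=\mathsf W_{N_j}\,\mathsf B_{j-1}\mathsf W_1\,\mathsf B_{j-1}\mathsf W_2\cdots\mathsf B_{j-1}\mathsf W_{N_j}.$$
We have $N_jL_{j-1}\leq L_j\leq N_jL_{j-1}(1+2/j^2)$. By induction, $L_{j-1}\geq16j^4$ and $N_j\geq16$. It follows that $N_j\asymp L_{j-1}/j^2$ and $L_{j-1}\geq16^j$. Since $N_{j-1}^2\leq L_{j-1}$, we get
\begin{equation}\label{growth}
N_{j-1}+\log L_j=o(N_j).
\end{equation}
The proportion of zeros in every $\mathsf B_j$ is at least $\rho=\prod_j(1+2/j^2)^{-1}>0$.

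Repeat $\mathsf B_J$ periodically and shift it uniformly. These stationary laws are tight, because the proportion of letters outside the copies of $\mathsf B_j$ is at most $\sum_{i>j}2/i^2$. Let $v$ be distributed according to a limit point. Let $\mathcal H_j$ be the event that $v$ contains a copy of $\mathsf B_j$, placed so that $v_0$ is a zero in one of its first $N_j/2$ copies of $\mathsf B_{j-1}$. This event depends on finitely many coordinates, and $\mathbf P(\mathcal H_j)\geq\rho/2$.

\medskip\noindent
-- \textit{Good indices.} Fix a large $j$ and $v\in\mathcal H_j$. Write $N=N_j$ and $L=L_{j-1}$. Let $\mathsf e_0,\dots,\mathsf e_N$ be the central edges of the successive walls displayed in $\mathsf B_j$. Their conductances are $2^{-N},2^{-1},2^{-2},\dots,2^{-N}$. Let $I_l$ be the interval of sites between $\mathsf e_{l-1}$ and $\mathsf e_l$, and set
$$A_i=I_1\cup\dots\cup I_i,\qquad F_l=\sum_{y\in I_l}\pi_y\epsilon_y,\qquad\Sigma_i=F_1+\dots+F_i.$$
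The origin lies in $A_{N/2}$. The $F_l$ are independent and centered, with variances in $[\rho L,CL]$.

Let $3N/4\leq i\leq N$. For an edge $e$ inside $A_i$, let $\Theta_e$ be the sum of the $\pi_y\epsilon_y$ over the sites of $A_i$ separated from $0$ by $e$. We split $\sum_e\Theta_e^2/\gamma_e$ in two parts.

An edge inside $A_{N/2}$ either has $\gamma_e\geq2^{-N/2}$, or belongs to the initial wall and satisfies $|\Theta_e|\leq C\gamma_e$. By \eqref{growth}, these edges contribute at most $2^{N/2+o(N)}\leq2^i$.

Call $D_i$ the contribution of the other edges. For $N/2<l\leq i$, the edge $\mathsf e_{l-1}$ and the edges inside $I_l$ have total resistance at most $C2^l$. On each of them $\mathbf E\Theta_e^2\leq C(i-l+1)L$. Hence $\mathbf ED_i\leq CL2^i$.

By the Berry--Esseen theorem, the distribution function of a sum of $m$ of the $F_l$ is within $C/\sqrt{mL}$ of the centered Gaussian one with the same variance. Consequently, for a large constant $K$ and all large $j$, the event
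$$G_i=\big\{|F_i|\geq\sqrt L/K,\quad D_i\leq KL2^i,\quad|\Sigma_i-\Sigma_{N/2}|\leq K\sqrt{NL}\big\}$$
has probability at least $1/2$. It is independent of $\Sigma_{N/2}$. Call $i$ \emph{good} if $G_i$ holds and $|\Sigma_i|\leq\sqrt L$. The same Gaussian approximation gives, for large $j$ and $i<i'$,
$$\frac c{\sqrt N}\leq\mathbf P(i\text{ is good})\leq\frac C{\sqrt N},\qquad\mathbf P(i\text{ and }i'\text{ are good})\leq\frac C{\sqrt{N(i'-i)}}.$$
By the Paley--Zygmund inequality, with probability at least $c$ there are at least $c\sqrt N$ good indices.

\medskip\noindent
-- \textit{Contribution of a good index.} Let $i$ be good and $2^{-i}\leq\xi\sqrt L<2^{1-i}$. We claim that
\begin{equation}\label{good}
|\Psi(\xi)|\leq C2^{-i},\qquad\Re\Psi(\xi)\geq c2^{-i}.
\end{equation}

Replace $\mathsf e_0$ and $\mathsf e_i$ by loops at their endpoints in $A_i$, keeping $\pi$ unchanged. Only the excursions leaving $A_i$ are affected, so $\Psi$ changes by at most $2\Cp_{A_i}\leq4\cdot2^{-i}$. Apply Lemma \ref{upper} to the resulting finite network, with $A$ equal to the whole network. Here $h_A=1$, the capacity is zero, the flux is $\Sigma_i$, and the double sum is $\xi^2\sum_e\Theta_e^2/\gamma_e$. Thus
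$$|\Psi|\leq4\cdot2^{-i}+\xi|\Sigma_i|+C\xi^2\big(\pi(A_i)+2^i+D_i\big)\leq C2^{-i}.$$

For the second bound, suppose that $\En(u)\leq\theta^22^{-i}$, with $\theta>0$ small. Fix a site $y_0$ of the copy of $\mathsf B_{j-1}$ in $I_i$. Let $\mathcal R(y,z)$ be the sum of the resistances between $y$ and $z$, so that $|u(y)-u(z)|^2\leq\mathcal R(y,z)\En(u)$. Since $\mathcal R(0,y_0)\leq C2^i$, we have $|u(y_0)|\geq1/2$. For $y\in I_i$ we have $\pi_y^2\mathcal R(y,y_0)\leq2^{o(N)}$, by \eqref{growth} and the geometric decay of $\pi$ along the walls. Hence
$$\sum_{y\in I_i}\pi_y|u(y)-u(y_0)|\leq2^{o(N)-i/2}\leq1.$$
Now sum the equation $\Delta u(y)=\pi_y(1-e^{\mathrm i\xi\epsilon_y})u(y)$ over $I_i$, with $\mathrm i=\sqrt{-1}$. On the left, only the currents through $\mathsf e_{i-1}$ and $\mathsf e_i$ remain. Their sum has modulus at most $2\theta2^{-i}$. On the right, replacing $u(y)$ by $u(y_0)$ costs at most $\xi$. Therefore
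$$\frac{2^{-i}}{4K}\leq|u(y_0)|\,|F_i|\sin\xi\leq2\theta2^{-i}+\xi\leq\Big(2\theta+\frac2{\sqrt L}\Big)2^{-i}.$$
This is impossible for a small fixed $\theta$ and large $j$. As $\Re\Psi\geq\En(u)$, we have proved \eqref{good}.

\medskip\noindent
-- \textit{Divergence of the integral.} By \eqref{good}, each good index contributes at least $c/\sqrt L$ to $\int\Re(1/\Psi)$. Let $X_j$ be the integral of $\Re(1/\Psi)$ over the range $2^{-N_j}\leq\xi\sqrt{L_{j-1}}<2^{1-3N_j/4}$. For $j$ beyond some $j_1$ these ranges are disjoint, and they tend to $0$. Since $\sqrt{N_j/L_{j-1}}\asymp1/j$, there is $c_1>0$ such that $\mathbf P(X_j\geq c_1/j)\geq c_1$ for $j\geq j_1$, after increasing $j_1$ if necessary.

Suppose that $X=\sum_{j\geq j_1}X_j$ were almost surely finite. Choose $x$ with $\mathbf P(X>x)\leq c_1/2$. Then
$$x\geq\mathbf E[X;X\leq x]\geq\sum_{j\geq j_1}\frac{c_1^2}{2j}=\infty,$$
a contradiction. By \eqref{spitz}, the chain is recurrent with positive probability. This remains true for some ergodic component of the law of $v$. The product of this component with the law of the signs is ergodic, and recurrence is a shift-invariant event. It therefore has probability one.\fin

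\subsection{Conclusion}

\noindent
-- \textit{Theorem \ref{crit}.} By Proposition \ref{order}, $\Re(1/\Psi)=\Re\Psi/|\Psi|^2$ is comparable to $\Phi_+/\Phi^2$ near $0$. Away from $0$ the latter function is bounded, since $\Phi\geq\Phi_+\geq\pi_0\|\xi\|^2$. The theorem follows from \eqref{spitz}.

\medskip\noindent
-- \textit{Corollary \ref{col}.} Here $r_0=\omega_0(e_1)+\omega_0(-e_1)$ and $\beta_0=(\omega_0(e_1)-\omega_0(-e_1))/(1-r_0)$. Under the first condition, the pair $(P(0,\cdot),\beta_0)$ has a density, so it is not carried by the graph of a function. Under the second, $\mathbf E(\beta_0\mid P(0,\cdot))=0$, while $\beta_0$ is not almost surely zero. In both cases Theorem \ref{trans} iii) applies.

\medskip\noindent
-- \textit{Proposition \ref{zero}.} Let $\Gamma_j\subset\Z^k$ be an independent uniform translate of the set of points having a coordinate divisible by $2^j$. Put
$$v(y)=\sup_{j\geq1}\big(j^2-\mathrm{dist}(y,\Gamma_j)\big)^+.$$
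This field is stationary, finite by the Borel--Cantelli lemma, and $1$-Lipschitz. The nearest-neighbour conductances $\gamma_{yz}=2^{-v(y)-v(z)}$ therefore define a stationary elliptic kernel. For large $j$, let $A$ be the component of $0$ in the complement of $\Gamma_j$. Then $\Cp_A\leq C2^{kj-j^2}$ and $V_A(\xi)\leq C2^{kj}\xi^2$. As $\beta\equiv0$, we have $\Phi=\Phi_+$. The range $|\xi|\leq2^{-j^2/2}$ thus contributes at least $c2^{j^2/2-kj}$ to the integral in Theorem \ref{crit}. Letting $j\to\infty$ gives recurrence.\fin

\subsection{Remarks}

When $d=1$, the assumption $k\geq2$ enters the proof of Theorem \ref{trans} twice. It gives the isoperimetric bound \eqref{iso}, for which $k=2$ is the critical case. It also forces the number of sites in \eqref{mj} to grow with $j$. Theorem \ref{plane} shows that the assumption cannot be removed.

Theorem \ref{trans} leaves open the i.i.d.\ media with $d=1$ in which the drift is a function of the vertical transition law. This includes the case of zero drift. By Proposition \ref{zero}, that case requires more than the stationarity of $P$.

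The criterion of Theorem \ref{crit} is proved only for reversible vertical walks. Finally, all our arguments use the horizontal invariance of the medium. They do not settle the transience conjecture for environments that are i.i.d.\ in all directions, nor the last planar model proposed in \cite{b1}, where the drift varies along each line.

\end{document}
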